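\documentclass[11pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathsf{OPT}^{-}}
\newcommand{\twohonest}{\textsc{TwoHonest}}
\newcommand{\zoom}{\textsc{Zoom}}
\newcommand{\survivor}{\textsc{Survivor}}

\title{Two Honest Secretaries Are Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarantees for optimal stopping rest on a stochastic model of the input. Recent work shows how to keep a guarantee when the value distribution is misspecified, provided that every item still arrives at a random time. But what if the arrival model is wrong too? How much of the input has to be random for a stopping rule to succeed?

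We study these questions in the Byzantine secretary model, where honest items arrive at random times and an adversary schedules any number of additional items. We show that two honest items are enough. A comparison-based rule, which does not know the number $n$ of items, accepts an item at least as valuable as the second-best honest one with constant probability. To our knowledge, the best earlier guarantees were $\Omega(1/\log n)$ for this probability and $\Omega(1/\log^* n)$ for the expected value.

The rule extends to a constant competitive ratio for the knapsack problem, with no assumption on item sizes. We also show where constant ratios end: on partition matroids, no algorithm is better than $O(1/\log\log n)$-competitive.
\end{abstract}

\section{Introduction}\label{sec:intro}

Stochastic input models let online algorithms escape worst-case impossibilities, at the price of depending on the model. Optimal stopping shows this clearly. If the values are i.i.d.\ from a known distribution, a stopping rule can collect about $0.745$ of the expected maximum \citep{correa17}. If we know only that they arrive in random order, it can still pick the best one with probability $1/e$ \citep{dynkin63}. If the order is adversarial, no constant is possible.

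\citet{kehne25} and \citet{bai25} ask how much of this survives misspecification. Their rules are given a predicted distribution. They exploit it when it is right, and fall back on a secretary guarantee when it is wrong. The fallback, however, is itself a stochastic guarantee, and a fragile one. These rules reject everything in an initial phase and afterwards accept only an item that is the best so far. One very large value planted at the start makes them accept nothing.

In this paper we ask what can be guaranteed when the fallback model fails as well. We use the \emph{Byzantine secretary} model of \citet{bradac20}. An adversary chooses all values and colors each item green or red. Green items are honest and arrive at independent uniform times in $[0,1]$. Red items arrive whenever the adversary wishes. The algorithm does not see colors, and all but two of the items may be red. It is impossible to compete with the best green item \citep{bradac20}, so the benchmark is the second-best green item.

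Even for this benchmark, the known guarantees vanish as the number $n$ of items grows. \citet{bradac20} match or beat the benchmark with probability $\Omega(1/\log^2 n)$, and collect an $\Omega(1/(\log^* n)^2)$ fraction of it in expectation. \citet{argue22} improve these bounds to $\Omega(1/\log n)$ and $\Omega(1/\log^* n)$. These works leave the basic question open:
\begin{quote}
\emph{Can a stopping rule keep a constant guarantee, however many adversarial arrivals are mixed into its input? For which selection problems is this possible?}
\end{quote}

\subsection{Our Results}

Our main result answers the first question positively, for the stronger of the two objectives.

\begin{theorem}[informal statement of Theorem~\ref{thm:main}]
There is a stopping rule that, with constant probability, accepts an item at least as valuable as the second-best green item. It uses only comparisons and arrival times, and does not know $n$.
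\end{theorem}

A constant ratio for expected value follows at once. Because the guarantee is a constant, it can also be added to any consistent and robust rule at an arbitrarily small cost, uniformly in the size of the input (Corollary~\ref{cor:joint}).

When several items may be chosen, the benchmark is the best feasible set of green items after the most valuable green item is removed. Here the answer depends on the constraint.

\begin{theorem}[informal statement of Theorem~\ref{thm:hard}]
On partition matroids, no algorithm is better than $O(1/\log\log n)$-competitive.
\end{theorem}

\begin{theorem}[informal statement of Theorem~\ref{thm:knapsack}]
There is a constant-competitive algorithm for a knapsack constraint with arbitrary item sizes. In particular, there is one for choosing $k$ items, for every $k$.
\end{theorem}

The matroid secretary conjecture was recently proved \citep{singla26}. Our impossibility shows that its Byzantine analogue is false. Our constants are very small, and we have not tried to optimize them.

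\subsection{Our Techniques}

Call an item \emph{good} if it is at least as high as the second-best green item $g_2$. A good item from the past is a perfect threshold, since anything that beats it is good. The difficulty is to find a past item that is good and will also be beaten. Earlier algorithms narrow down the possibilities for $g_2$ in a number of rounds that grows with $n$.

We instead make each past item \emph{earn} the right to be a threshold, and the currency is time. When an item is beaten, it claims the interval since it was last beaten. It may then wait for its next defeat for a period proportional to the time that it, and no higher item, has claimed. If it waits longer, it is discarded. The bookkeeping resembles the frequent-items counters of \citet{misra82}.

The analysis has two parts. First, good items claim a constant amount of time in expectation: if the items above $g_2$ do not, then $g_2$ does, because it arrives at a random time. Second, claimed time can be converted into success probability. There is only one unit of time to own, so at a typical claimed moment only a constant number of useless thresholds rank above a useful one. An item's first claim is paid for differently, and we exploit first claims by a coarse-to-fine search over time scales. Items below $g_2$ have no effect on the claims of good items, which is why $n$ never appears.

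For the impossibility, each part of the matroid has one green item, and red items reveal its value bit by bit. Whenever the green item arrives, it looks like one more of these decoys. For the knapsack problem, we run the single-item rule on random subsamples at every scale.

\subsection{Related Work}

One line of work keeps the arrivals random and distrusts the side information. The consistency-robustness framework is due to \citet{lykouris18}. It has been applied to the secretary problem with predicted values \citep{antoniadis20,fujii24}, and to stopping with a predicted prior by \citet{kehne25} and \citet{bai25}. We do not tighten their Pareto frontiers. We add a guarantee for inputs on which their rules have none.

A second line distrusts the arrivals. \citet{kesselheim15} weaken the distribution of the arrival order, and \citet{kesselheim20} allow adversarial items that come in a limited number of bursts. The works closest to ours are those of \citet{bradac20} and \citet{argue22}. The model, the benchmark, and the idea of using a past arrival as a stand-in for $g_2$ come from the former. Beyond a single item, these papers give constant or better ratios for knapsack and packing constraints when the capacity exceeds the item sizes by a factor that grows with $n$. For partition matroids, \citet{bradac20} obtain $\Omega(1/(\log\log n)^2)$, so our impossibility is tight up to the exponent.

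\subsection{Organization}

Section~\ref{sec:prelims} defines the model. Section~\ref{sec:algo} presents the stopping rule \twohonest{} and its analysis. Section~\ref{sec:hard} proves the impossibility for partition matroids, and Section~\ref{sec:knapsack} treats the knapsack problem. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelims}

We write $|X|$ for the Lebesgue measure of a set $X$ of times.

\subsection{The Byzantine Arrival Model}

An adversary fixes a finite set of items, a value $v(y)\ge 0$ and a color for each item $y$, and distinct arrival times in $[0,1]$ for the red items. Each green item then receives an independent uniform arrival time in $[0,1]$. When an item arrives, the algorithm sees its value and the current time, and must accept or reject it irrevocably.

The algorithm breaks ties in value by independent random labels. We condition on these labels, so the items are totally ordered and we may call one \emph{higher} than another. We assume that there are at least two green items, and write $g_1$ and $g_2$ for the highest and second-highest. An item is \emph{good} if it is $g_2$ or is higher than $g_2$.

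Under a feasibility constraint, $\OPT$ denotes the largest value of a feasible set of green items that does not contain $g_1$. An algorithm is \emph{$c$-competitive} if its expected value is at least $c\cdot\OPT$ on every instance. For a single item, $\OPT=v(g_2)$.

\subsection{The Corrupted Poisson Model}

In the model of \citet{kehne25}, values drawn i.i.d.\ from a distribution $\mathcal D$ arrive according to a Poisson process on $[0,1]$, and the rule is given an advice distribution $\mathcal D'$. A rule is \emph{$\alpha$-consistent} if it earns an $\alpha$ fraction of the expected maximum whenever $\mathcal D'=\mathcal D$. It is \emph{$\beta$-robust} if it earns a $\beta$ fraction for all $\mathcal D$ and $\mathcal D'$.

Now let an adversary see the honest values, but not their times, and add finitely many items of its own. Call a rule \emph{$\gamma$-resilient} if, given any two or more honest values and any added items, it accepts at least the second-highest honest value with probability at least $\gamma$. Given their number, Poisson arrival times are independent and uniform. So this is a special case of the Byzantine model.

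\section{A Constant Success Probability}\label{sec:algo}

\subsection{A Two-Branch Algorithm}

\subsubsection{Notation}

Let $e_0(y)$ be the arrival time of an item $y$. Let $e_1(y)<e_2(y)<\cdots$ be the arrival times of the later items that are higher than $y$. The \emph{$i$-th gap} of $y$ is
\[
G_i(y)=(e_{i-1}(y),\,e_i(y)],
\]
and it exists only if $e_i(y)$ does. The \emph{lead} $L(y)$ is the time from the last arrival of a higher item before $y$ until $e_0(y)$. If there is no such arrival, then $L(y)=e_0(y)$.

Items \emph{claim} some of their gaps. Claims are defined from the highest item to the lowest, as follows.
\begin{enumerate}
\item[C1.] Item $y$ claims $G_1(y)$ if $|G_1(y)|\le L(y)$.
\item[C2.] Suppose that $y$ claims $G_1(y),\dots,G_i(y)$, where $i\ge1$. Its \emph{holdings} $H_i(y)$ are the interval $(e_0(y),e_i(y)]$, minus every gap that ends by time $e_i(y)$ and is claimed by a higher item. Its \emph{deadline} is
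\[
d_i(y)=e_i(y)+8\,|H_i(y)|.
\]
It claims $G_{i+1}(y)$ if $e_{i+1}(y)\le d_i(y)$.
\end{enumerate}
There are no other claims. We say that $y$ claims a time $u$ if it claims a gap containing $u$. Item $y$ is \emph{active} at time $u$ if there is an $i\ge1$ such that $y$ claims its first $i$ gaps, $e_i(y)<u\le d_i(y)$, and no higher item arrives in $(e_i(y),u)$.

The following is immediate by induction over the items, from the highest down.

\begin{observation}\label{obs:online}
The claims of $y$ depend only on $y$ and the higher items. Whether a gap is claimed is determined when it ends. The set of items active at time $u$ is determined by the arrivals before $u$.
\end{observation}

\subsubsection{The Rule}

Let $C=2^{14}$, and draw $k$ uniformly from $\{1,\dots,C\}$. The rule \twohonest{} runs \survivor{} with probability $1/31$ and \zoom{} with probability $30/31$.

\begin{itemize}
\item \survivor. Draw $u$ uniformly from $[0,1]$. If at least $k$ items are active at time $u$, let $y$ be the $k$-th highest of them. From time $u$ on, accept the first item higher than $y$.

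\item \zoom. Draw $u$ uniformly from $[0,3]$. For each \emph{scale} $j\ge1$, let $\ell_j=2^{-j}$ and
\[
B_j=(u-5\ell_j,\;u-4\ell_j],\qquad S_j=(u-4\ell_j,\;u-2\ell_j].
\]
If some item arrives in $B_j$, \emph{flag} the first item in $S_j$ that is higher than all items in $B_j$, if there is one. Accept the $k$-th flagged item.
\end{itemize}
The windows $S_1,S_2,\dots$ are disjoint and consecutive, and $B_j$ ends where $S_j$ begins. So \zoom{} is an online rule, and its flags occur in order of scale.

\subsubsection{Intuition}

Three kinds of input explain the design.
\begin{itemize}
\item Suppose that all red items are below $g_2$. Then $g_2$ typically waits a constant time before $g_1$ beats it. \zoom{} finds a window $B_j$ containing $g_2$, and flags $g_1$.
\item Suppose that good items are frequent and come in random order. Then many of them are beaten soon after they arrive, and \zoom{} again flags a good item. The right scale is unknown, but coarser scales do little harm, because their windows $B_j$ contain good items.
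\item Suppose that good red items are frequent and come in decreasing order. Then they never beat each other, but they beat $g_2$ again and again. So $g_2$ builds up holdings and stays active, and \survivor{} uses it as a threshold. The adversary may try to hide $g_2$ in a large crowd of similar items. But the members of a crowd cannot all own the same time, so most of them miss their deadlines.
\end{itemize}

\subsection{Approach and Parameters}

\begin{theorem}\label{thm:main}
On every instance, \twohonest{} accepts a good item with probability at least $c=2^{-25}$.
\end{theorem}

Let $E$ be the union of all gaps claimed by good items, and let $E_1\subseteq E$ be the union of the \emph{first} gaps claimed by good items. Section~\ref{sec:cover} shows that $E$ is large in expectation. This is the only step that uses the randomness of the input. Sections~\ref{sec:survivor} and~\ref{sec:zoom} show, for every fixed arrival sequence, that \survivor{} exploits $E\setminus E_1$ and \zoom{} exploits $E_1$.

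\subsection{Good Items Claim a Constant Amount of Time}\label{sec:cover}

\begin{lemma}\label{lem:cover}
$\E|E|\ge 3/128$.
\end{lemma}

\begin{proof}
Condition on the arrival times $h_1<\dots<h_K=T$ of the items higher than $g_2$, and put $h_0=0$. Let $E^+\subseteq(0,T]$ be the union of the gaps that these items claim. Write $x=|E^+|$ and $F=(0,T]\setminus E^+$. The arrival time $s$ of $g_2$ is still uniform, and by Observation~\ref{obs:online} the set $E^+$ does not depend on it.

If $s\in(h_{i-1},h_i)$, then the gaps of $g_2$ are $(s,h_i],(h_i,h_{i+1}],\dots,(h_{K-1},h_K]$. As long as $g_2$ keeps claiming, its holdings at time $h_m$ contain $F\cap(s,h_m]$. So $g_2$ claims all of $(s,T]$ unless one of the following holds:
\begin{enumerate}
\item[(i)] $s$ lies in the first half of $(h_{i-1},h_i)$;
\item[(ii)] for some $m$ with $i\le m<K$, we have $|F\cap(s,h_m]|<(h_{m+1}-h_m)/8$.
\end{enumerate}
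The times $s$ satisfying (i) have measure $T/2$. For fixed $m$, the times $s\in F$ satisfying (ii) form a final portion of $F\cap(0,h_m]$ of measure at most $(h_{m+1}-h_m)/8$. These measures sum to at most $T/8$. Hence the set $A$ of times $s\in F$ for which $g_2$ claims all of $(s,T]$ satisfies
\[
|A|\ge (T-x)-\frac T2-\frac T8=\frac{3T}{8}-x .
\]

We always have $|E|\ge x$. For $s\in A$ we have $|E|\ge x+|A\cap(s,T]|$, and $\int_A|A\cap(s,T]|\,ds=|A|^2/2$. Therefore
\[
\E_s|E|\;\ge\; x+\frac12\max\Big\{\frac{3T}{8}-x,\,0\Big\}^2\;\ge\;\frac12\Big(\frac{3T}{8}\Big)^2 ,
\]
since the middle expression is nondecreasing in $x\ge0$. Finally, $T$ is at least the arrival time of $g_1$, so $\E[T^2]\ge1/3$.
\end{proof}

\subsection{\survivor{} Exploits Later Gaps}\label{sec:survivor}

Fix the arrival sequence. Call an item $y$ a \emph{blocker at $u$} if $y$ is active at $u$, but neither $y$ nor any higher item claims $u$. Let $N(u)$ be the number of blockers at $u$. The next lemma is the core of the argument.

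\begin{lemma}\label{lem:blockers}
$\int_0^1N(u)\,du\le 8$.
\end{lemma}

\begin{proof}
Let $y$ be a blocker at some time, and suppose that it claims exactly its first $i$ gaps. Then $i\ge 1$. Write $H(y)=H_i(y)$ and $W(y)=(e_i(y),d_i(y)]$. Every time at which $y$ is active but which it does not claim lies in $W(y)$, and $|W(y)|=8|H(y)|$. So it suffices to show that the sets $H(y)\subseteq[0,1]$ are pairwise disjoint.

We first show that $H(y)$ is disjoint from every gap $(f,f']$ claimed by a higher item. If $f'\le e_i(y)$, this holds by the definition of holdings. If $f\ge e_i(y)$, it is clear. Suppose then that $f<e_i(y)<f'$. The item arriving at time $f'$ is higher than $y$, so $e_{i+1}(y)$ exists and is at most $f'$. Since $y$ does not claim $G_{i+1}(y)$, we get $d_i(y)<e_{i+1}(y)\le f'$. Thus a higher item claims all of $W(y)$, and $y$ is never a blocker. This is a contradiction.

Now let $y$ and $z$ each be a blocker at some time, with $z$ higher. The set $H(z)$ is covered by gaps that $z$ claims, so it is disjoint from $H(y)$.
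\end{proof}

\begin{lemma}\label{lem:survivor}
For every arrival sequence, \survivor{} accepts a good item with probability at least
\[
\frac1C\Big(|E\setminus E_1|-\frac8C\Big).
\]
\end{lemma}

\begin{proof}
Let $u\in E\setminus E_1$, and let $y$ be the highest item that claims $u$. Then $y$ is good. Since $u\notin E_1$, the gap of $y$ containing $u$ is not its first, so $y$ is active at $u$. Every higher item that is active at $u$ is a blocker at $u$. Hence $y$ has rank at most $N(u)+1$ among the active items.

If $N(u)<C$, then with probability $1/C$ the rule uses $y$ as its threshold. It then accepts the item that ends the gap, which is higher than $y$ and so is good. By Lemma~\ref{lem:blockers} and Markov's inequality, the times with $N(u)\ge C$ have measure at most $8/C$.
\end{proof}

\subsection{\zoom{} Exploits First Gaps}\label{sec:zoom}

Again fix the arrival sequence. Call a scale $j$ \emph{risky for $u$} if no good item arrives in $B_j$, but some good item arrives in $(u-4\ell_j,u)$. Let $M(u)$ be the number of risky scales.

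\begin{lemma}\label{lem:risky}
$\int_0^3M(u)\,du\le12$.
\end{lemma}

\begin{proof}
For each arrival time $t$ of a good item, let $\delta_t$ be the time since the previous good arrival. For the first good arrival, put $\delta_t=1/2$. Then $\sum_t\delta_t\le3/2$.

Suppose that $j$ is risky for $u$, and let $t$ be the first good arrival after $B_j$. Then $\ell_j\le\delta_t$ and $u\in(t,t+4\ell_j)$. Therefore
\[
\int_0^3M(u)\,du\le\sum_t\;\sum_{j:\,\ell_j\le\delta_t}4\ell_j\le 8\sum_t\delta_t\le12. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:zoom}
For every arrival sequence, \zoom{} accepts a good item with probability at least
\[
\frac1{30C}\Big(|E_1|-\frac{120}C\Big).
\]
\end{lemma}

\begin{proof}
Let $y$ be a good item that claims its first gap. Write $t=e_0(y)$ and $R=|G_1(y)|$. Since $R\le L(y)\le t$ and $t+R\le1$, we have $R\le1/2$. Choose $j\ge1$ with $R/2<\ell_j\le R$, and define
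\[
U_y=(t+4\ell_j,\;t+5\ell_j),\qquad I_y=(t,\;t+5\ell_j).
\]
Then $U_y\subseteq[0,3]$, and $I_y$ contains both $U_y$ and $G_1(y)$.

Suppose that $u\in U_y$. Then $B_j$ contains $t$ and lies inside $(t-L(y),\,t+R)$, so $y$ is the highest item in $B_j$. The window $S_j$ contains $e_1(y)=t+R$, because $u-4\ell_j<t+R<u-2\ell_j$. So a good item is flagged at scale $j$.

Now consider a scale $j'<j$. If $B_{j'}$ contains a good item, then any item flagged at scale $j'$ is good. Otherwise $j'$ is risky, because $t\in(u-4\ell_{j'},u)$. It follows that one of the first $M(u)+1$ flagged items is good. If $M(u)<C$, the rule accepts it with probability $1/C$.

It remains to bound the measure of $\bigcup_yU_y$. Take a minimal subfamily of the intervals $I_y$ with the same union, and sort it by left endpoint. By minimality, the intervals in odd positions are pairwise disjoint, and so are those in even positions. One of these two classes has total length at least $|E_1|/2$. Since $|U_y|=|I_y|/5$, we get $|\bigcup_yU_y|\ge|E_1|/10$.

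By Lemma~\ref{lem:risky}, the set where $M(u)\ge C$ has measure at most $12/C$. As $u$ is uniform on $[0,3]$, the success probability is at least $\frac1{3C}\big(\frac{|E_1|}{10}-\frac{12}{C}\big)$.
\end{proof}

\subsection{Joint Guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Weight Lemma~\ref{lem:survivor} by $1/31$ and Lemma~\ref{lem:zoom} by $30/31$, and take expectations over the green arrival times. By Lemma~\ref{lem:cover}, the success probability is at least
\[
\frac1{31C}\Big(\E|E|-\frac{128}{C}\Big)\ge\frac{1}{31\cdot2^{14}}\Big(\frac3{128}-\frac1{128}\Big)=\frac{1}{31\cdot 2^{20}}>2^{-25}. \qedhere
\]
\end{proof}

Lemma~\ref{lem:cover} involves only good items, and Lemmas~\ref{lem:survivor} and~\ref{lem:zoom} hold for every arrival sequence. So the theorem remains true if the adversary chooses the red items of value below $v(g_2)$ after seeing all green arrival times.

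We can now return to stopping with a predicted prior.

\begin{corollary}\label{cor:joint}
Suppose that some rule is $\alpha$-consistent and $\beta$-robust. Then for every $\varepsilon\in(0,1)$ there is a single rule that is $(1-\varepsilon)\alpha$-consistent, $(1-\varepsilon)\beta$-robust and $\varepsilon c$-resilient.
\end{corollary}

\begin{proof}
Run \twohonest{} with probability $\varepsilon$, and the given rule otherwise.
\end{proof}

\section{The Impossibility of a Constant for Matroids}\label{sec:hard}

One might hope that Theorem~\ref{thm:main} extends to every constraint that admits a constant ratio in random order. It does not. In a partition matroid with $r$ parts, each arriving item is labeled by its part, and at most one item may be accepted from each part.

\begin{theorem}\label{thm:hard}
Let $h\ge2$ and $r\ge2h^{16^h}$ be integers. There is a distribution over instances with $r$ parts and $n=r(4h+1)$ items on which every algorithm has expected value at most $\frac8h\,\E[\OPT]$. Consequently, no algorithm for partition matroids is better than $O(1/\log\log n)$-competitive.
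\end{theorem}

\subsection{Decoys That Reveal One Bit at a Time}

We first consider a single part whose items are labeled by infinite binary strings, ordered lexicographically. Divide $[0,1]$ into $h$ \emph{epochs} of equal length. The part has one green item, whose label is a uniformly random string
\[
X=1^{b_1}0\,1^{b_2}0\,1^{b_3}0\cdots .
\]
The run lengths $b_j$ are independent, with $\Prob[b_j=i]=2^{-i-1}$ for $i\ge0$. Let $\pi_j=1^{b_1}0\cdots1^{b_{j-1}}0$.

For each $j\le h$ and each $i$ with $0\le i<b_j$, there is a red \emph{decoy}. Its label is $\pi_j1^i0$ followed by fresh uniform bits, and it arrives at an independent uniform time in epoch $j$. Every decoy is lower than $X$.

\begin{lemma}\label{lem:decoy}
Every stopping rule accepts the green item with probability at most $2/h$.
\end{lemma}

\begin{proof}
Consider also the \emph{green-free} run, in which the rule is shown only the decoys. Let $D_j$ be the event that in this run it accepts an item during epoch $j$. These events are disjoint.

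Suppose that the green item arrives in epoch $j$ and that $b_j=i$. Its label is then $\pi_j1^i0$ followed by uniform bits, and its time is uniform in the epoch. So the history up to the end of epoch $j$ has the same distribution as in the green-free run conditioned on $b_j=i+1$. Since $\Prob[b_j=i]=2\,\Prob[b_j=i+1]$, the probability of accepting the green item is at most
\[
\sum_{j=1}^h\frac1h\sum_{i\ge0}\Prob[b_j=i]\;\Prob[D_j\mid b_j=i+1]\;\le\;\frac2h\sum_{j=1}^h\Prob[D_j]\;\le\;\frac2h. \qedhere
\]
\end{proof}

\subsection{From Probabilities to Values}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Truncate every label to its first $4h$ bits, and delete any decoy whose truncated label equals that of the green item. At most $4h$ decoys remain, one for each of some $1$-bits of $X$. No decoy is deleted if the first $4h$ bits of $X$ contain at least $h$ zeros. By Hoeffding's inequality, this fails with probability at most $e^{-h/2}\le1/h$. By Lemma~\ref{lem:decoy}, every rule for the truncated instance accepts the green item with probability at most $3/h$.

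From now on $X$ denotes the truncated label. Give a label $w$ the value $v(w)=h^{[w]}$, where $[w]$ is the integer that $w$ encodes in binary. Each decoy then has value at most $v(X)/h$. So when $X$ is uniform, the value $V$ accepted by any rule satisfies $\E[V/v(X)]\le4/h$.

We now switch to an equal-revenue prior. Draw $X=w$ with probability proportional to $1/v(w)$, keeping the distribution of the decoys given $X$. Let $\mu\ge1$ be the expectation of $v(X)$ under this prior. The likelihood ratio with respect to the uniform prior is $\mu/v(X)$. Hence under the new prior every rule has $\E[V]\le4\mu/h$.

Take $r$ independent copies of this instance, one per part. Pad each part to exactly $4h+1$ items with red items of value $0$ that arrive at time $1$, after everything else.\footnote{The padding only serves to fix $n$. To keep arrival times distinct, spread it over a sufficiently short final interval. The inequality $e^{-h/2}\le 1/h$ is strict, which absorbs the resulting error.} From the viewpoint of one part, the other parts are independent randomness. So every algorithm has expected value at most $4r\mu/h$. On the other hand, all values are at most $h^{16^h}$, so
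\[
\E[\OPT]\ge r\mu-h^{16^h}\ge r\mu/2 .
\]
This proves the first statement. For the second, take $r=2h^{16^h}$, so that $h=\Theta(\log\log n)$.
\end{proof}

\section{From One Item to a Knapsack}\label{sec:knapsack}

Now each item also has a size $\sigma(y)\in(0,1]$, revealed on arrival, and the accepted items must have total size at most $1$. The \emph{density} of $y$ is $v(y)/\sigma(y)$.

\begin{theorem}\label{thm:knapsack}
There is a $2^{-41}$-competitive algorithm for the Byzantine knapsack problem.
\end{theorem}

We use Theorem~\ref{thm:main} as a black box, through the following lemma. Its proof appears in Appendix~\ref{app:mark}.

\begin{lemma}\label{lem:mark}
Suppose that each item has a fixed priority and a fixed weight in $(0,1]$, both revealed on arrival. There is an online procedure that marks items of total weight at most $21$ and has the following property. For every $\theta$, if the green items of priority at least $\theta$ have total weight at least $2$, then the marked items of priority at least $\theta$ have expected total weight at least $c/6$.
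\end{lemma}

\paragraph{The algorithm.}
With probability $1/2$, run \twohonest{}. Otherwise ignore all items of size greater than $1/2$, and for every $j\ge1$ run two copies of the marking procedure.
\begin{itemize}
\item The \emph{$j$-th density copy} uses density as priority, with weights $\min\{1,2^j\sigma(y)\}$. An item that it marks gets the score $\min\{1,2^{-j}/\sigma(y)\}$.
\item The \emph{$j$-th value copy} sees only items of size at most $4^{-j}$. It uses value as priority, with weights $2^{-j}$. An item that it marks gets the score $1$.
\end{itemize}
Let $z(y)$ be the largest score of $y$, or $0$ if $y$ is not marked. Independently select $y$ with probability $z(y)/168$, and accept a selected item if it fits.

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}]
We analyze the second branch. In the $j$-th density copy, size times score equals $2^{-j}$ times weight. The $j$-th value copy marks at most $21\cdot2^j$ items. So we always have
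\[
\sum_y\sigma(y)z(y)\le\sum_{j\ge1}21\cdot2^{-j}+\sum_{j\ge1}21\cdot 2^j\cdot4^{-j}=42 .
\]
Given the arrivals and the marks, the selected items have expected total size at most $1/4$. By Markov's inequality, a selected item fits with probability at least $1/2$. So the branch has expected value at least $Z/336$, where $Z=\E\sum_yv(y)z(y)$.

Take a set attaining $\OPT$ and remove its item of size greater than $1/2$, if it has one. The remaining set $O$ has $v(O)\ge\OPT-v(g_2)$. Sort $O$ by decreasing density. Call an item \emph{dominant} if it is larger than all preceding items together, and \emph{ordinary} otherwise. Let $O_{\rm dom}$ and $O_{\rm ord}$ be the two classes.

\emph{Ordinary items.} For $\rho>0$, let $S(\rho)$ be the total size of the ordinary items of density at least $\rho$, and suppose that $S(\rho)>0$. Among all items of $O$ with density at least $\rho$, let $S'$ be the total size of all but a largest one. If that largest item is dominant, then $S'\ge S(\rho)$. If it is ordinary, then its size is at most $S'$. In both cases $S'\ge S(\rho)/2$.

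Choose $j\ge1$ with $S'/4<2^{-j}\le S'/2$. In the $j$-th density copy these items have total weight at least $2$. Indeed, either two of them have weight $1$, or those other than the largest have total weight $2^jS'$. By Lemma~\ref{lem:mark},
\[
\E\sum_{y:\ v(y)/\sigma(y)\ge\rho}\sigma(y)z(y)\ge2^{-j}\cdot\frac c6\ge\frac{c}{48}\,S(\rho).
\]
Integrating over $\rho$ gives $Z\ge\frac c{48}\,v(O_{\rm ord})$.

\emph{Dominant items.} Each dominant item more than doubles the total size so far, and this total never exceeds $1$. So the $i$-th dominant item from the end has size at most $2^{-(i-1)}$, and at most $2j$ dominant items are larger than $4^{-j}$.

For $\theta>0$, let $D(\theta)$ be the number of dominant items of value at least $\theta$, and suppose that $D(\theta)\ge8$. Choose $j\ge1$ with $2^{j+2}\le D(\theta)<2^{j+3}$. The $j$-th value copy sees at least $2^{j+2}-2j\ge2^{j+1}$ of these items, so their total weight is at least $2$. By Lemma~\ref{lem:mark},
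\[
\E\sum_{y:\ v(y)\ge\theta}z(y)\ge2^j\cdot\frac c6\ge\frac c{48}\,D(\theta).
\]
Since $D(\theta)=0$ for $\theta>v(g_2)$, integrating over $\theta$ gives $Z\ge\frac c{48}\big(v(O_{\rm dom})-7v(g_2)\big)$.

Averaging the two bounds yields $Z\ge\frac c{96}\big(\OPT-8v(g_2)\big)$. The first branch has expected value at least $c\,v(g_2)$. So the algorithm has expected value at least
\[
\frac c2\left(\frac{\OPT-8v(g_2)}{96\cdot336}+v(g_2)\right)\ge\frac{c}{2^{16}}\,\OPT=2^{-41}\,\OPT. \qedhere
\]
\end{proof}

\section{Other Models and Future Directions}\label{sec:conclusion}

The most immediate question is the right constant in Theorem~\ref{thm:main}. Our argument loses large factors in the guess of $k$ and in the covering step of Lemma~\ref{lem:zoom}.

\paragraph{A three-way frontier.}
Corollary~\ref{cor:joint} obtains resilience by randomizing between two rules. For consistency and robustness, \citet{kehne25} and \citet{bai25} show that such randomization is not optimal. We do not know whether the same is true for resilience, or whether a rule can be exactly $1/e$-robust and also have constant resilience.

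\paragraph{Adaptive adversaries.}
We allow the red items below $g_2$ to depend on the green arrival times. Lemma~\ref{lem:cover} needs the red items above $g_2$ to be scheduled without this knowledge. Can this be relaxed?

\paragraph{Matroids.}
For partition matroids, the best ratio lies between $\Omega(1/(\log\log n)^2)$ and $O(1/\log\log n)$. It would be interesting to know whether general matroids are harder still.

\appendix
\section{Proofs from Section~\ref{sec:knapsack}}\label{app:mark}

\begin{proof}[Proof of Lemma~\ref{lem:mark}]
Write $w(y)$ for the weight of $y$. Simulate \twohonest{} with priorities as values, drawing its internal randomness in advance. Feed each item $y$ to the simulation independently with probability $w(y)$. Before tossing the coin for $y$, call $y$ \emph{wanted} if the simulation has not stopped and would accept $y$ if it were fed. Mark $y$ if it is wanted and the earlier wanted items have total weight at most $20$. The marked items then have total weight at most $21$.

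Let $U$ be the set of items of priority at least $\theta$. The coin for $y$ is independent of whether $y$ is marked. So the expected marked weight in $U$ equals the probability that the simulation accepts a marked item of $U$.

The number of green items of $U$ that are fed is a sum of independent indicators, with mean $m\ge2$ and variance at most $m$. By Cantelli's inequality, it is at most $1$ with probability at most $m/(m+(m-1)^2)\le2/3$. The coins are independent of the arrival times, so we may apply Theorem~\ref{thm:main} to the items that are fed. If two green items of $U$ are fed, every good item of this subinstance lies in $U$. Hence the simulation accepts an item of $U$ with probability at least $c/3$.

The simulation accepts an unmarked item only if wanted items of total weight more than $20$ all failed to be fed. Let $\Phi$ be the exponential of the total wanted weight so far, set to $0$ once the simulation stops. Since $(1-w)e^{w}\le1$, the process $\Phi$ is a nonnegative supermartingale that starts at $1$. So it exceeds $e^{20}$ with probability at most $e^{-20}<c/6$. The expected marked weight in $U$ is therefore at least $c/3-c/6=c/6$.
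\end{proof}

\end{document}
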